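\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathcal F}
\newcommand{\ii}{\underline{i}}

\begin{document}

\title[A short proof of a dimension bound for AM-systems]{A short proof of the
dimension bound for stationary measures of Alsed\`a--Misiurewicz systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bara\'nski and \'Spiewak showed that the stationary measure of a symmetric
Alsed\`a--Misiurewicz system has Hausdorff dimension less than $1$ for an open
set of parameters. We give a short proof of their theorem, with a better
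constant for unequal probabilities and a larger set of parameters. It consists
of one integration of the equation satisfied by the distribution function,
and a direct covering argument.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about a random system of interval homeomorphisms is whether
its stationary measure is singular or absolutely continuous. The question is
hard even for two maps with two affine pieces each. Such systems were
introduced by Alsed\`a and Misiurewicz \cite{AM} and are called AM-systems.
This note concerns the symmetric ones.

\begin{defn}
Let $0<a<1<b$, $x_+=\frac{1-a}{b-a}$ and $x_-=1-x_+$. The \emph{symmetric
AM-system} with slopes $a,b$ consists of the homeomorphisms of $[0,1]$ given by
\[
f_-(x)=\begin{cases} ax & \text{if } x\le x_-,\\
1-b(1-x) & \text{if } x\ge x_-,\end{cases}
\qquad
f_+(x)=\begin{cases} bx & \text{if } x\le x_+,\\
1-a(1-x) & \text{if } x\ge x_+.\end{cases}
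\]
\end{defn}

At each step we apply $f_-$ or $f_+$, independently of the past, with
probabilities $p_-,p_+>0$, where $p_-+p_+=1$. Throughout, the \emph{endpoint
Lyapunov exponents}
\[
\Lambda(0)=p_-\log a+p_+\log b,\qquad \Lambda(1)=p_-\log b+p_+\log a
\]
are assumed to be positive. Then exactly one Borel probability measure $\mu$
on $[0,1]$ satisfies
\begin{equation}\label{eq:stat}
\mu=p_-\,(f_-)_*\mu+p_+\,(f_+)_*\mu,\qquad \mu(\{0,1\})=0.
\end{equation}
We call it the \emph{stationary measure}. Its dimension $\dim_H\mu$ is the
infimum of the Hausdorff dimensions of Borel sets of full measure. In
particular, $\mu$ is singular if $\dim_H\mu<1$.

It was conjectured in \cite{AM} that $\mu$ is typically singular. Bara\'nski
and \'Spiewak proved singularity first for a class of parameters with
$\log a/\log b$ rational \cite{BS1}, and then for an open set of parameters
\cite{BS2}. The proof in \cite{BS2}, the only earlier one that we know of,
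bounds the dimension by the ratio of entropy to Lyapunov exponent, using a
theorem of Jaroszewska and Rams \cite{JR}. The exponent is estimated through
the return time to $[x_+,x_-]$, by means of Kac's lemma, Hoeffding's inequality
and Wald's identity.

The proof below needs none of these four results, and no return times. The
function $G(t)=\mu([0,a^tx])$ solves a linear equation with two shifts.
Integrating this equation once bounds the frequency of expanding steps.
Since the maps are increasing, the expanding steps of an interval can be read
off from the orbits of its two endpoints, and this gives a cover of a set of
large measure by short intervals.

\begin{rem}
The plan of bounding the average expansion by the mass near the endpoints comes
from \cite{BS2}, as does the disjointness condition in the proof of
Corollary~\ref{cor:q}. Our formulas \eqref{eq:flux} and \eqref{eq:mono} take
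over the roles played there by Wald's identity and by conditioning on one step.
The equation for $G$ is of the Wiener--Hopf type familiar from random walks
\cite[Chapter XII]{Feller}, and Gharaei and Homburg \cite[Lemma 3.2]{GH} applied
stationarity to intervals $[0,x)$ to obtain power bounds on their measure.
Lemma~\ref{lem:cover} is a case of the entropy bound of \cite{NSB,JR}. We prove
it by the usual covering by images under typical words, which monotonicity
makes short.
\end{rem}

\section{Results}

As in \cite{BS2}, write $b=a^{-\gamma}$ and $p=\max(p_-,p_+)$, and let
\[
H=-p\log p-(1-p)\log(1-p).
\]
Positivity of the endpoint exponents means that $\gamma>p/(1-p)$, so
$\gamma>1$. Set
\begin{equation}\label{eq:c}
c=1-\frac{(1+\gamma)\,p(1-p)\,(p+\gamma)}{\gamma-p(1-p)}
 =\frac{\big((1-p)\gamma-p\big)\big(1-p^2-p\gamma\big)}{\gamma-p(1-p)}.
\end{equation}
By the second expression, $c>0$ if and only if $\gamma<(1-p^2)/p$.

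\begin{thm}\label{thm:main}
If $\frac{p}{1-p}<\gamma<\frac{1-p^2}{p}$ and $0<a<e^{-H/c}$, then $\mu$ is
singular and
\[
\dim_H\mu\le\frac{H}{c\log(1/a)}<1.
\]
\end{thm}

This contains the main theorem of Bara\'nski and \'Spiewak, whose constant is
\[
c_0=1-\frac{(1+\gamma)\,p^2\,(p+\gamma)}{\gamma-p(1-p)}.
\]

\begin{cor}[{\cite[Theorem 2.1]{BS2}}]\label{cor:BS}
On the non-empty open set of parameters defined by $\gamma>p/(1-p)$, $c_0>0$
and $0<a<e^{-H/c_0}$, the measure $\mu$ is singular and
\begin{equation}\label{eq:BS}
\dim_H\mu\le\frac{p\log p+(1-p)\log(1-p)}{c_0\log a}<1.
\end{equation}
In particular, the following hold.
\begin{enumerate}
\item[(a)] There are $\delta>0$, non-empty open intervals
$J_p\subset(1,\frac32)$ varying continuously with $p$, and a continuous function
$a_{max}(\gamma)>0$, such that \eqref{eq:BS} holds whenever $p<\frac12+\delta$,
$\gamma\in J_p$ and $0<a<a_{max}(\gamma)$.
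\item[(b)] If $p_-=p_+=\frac12$, $1<\gamma<\frac32$ and
$0<a<2^{\frac{1-4\gamma}{(\gamma-1)(3/2-\gamma)}}$, then
\[
\dim_H\mu\le\frac{(1-4\gamma)\log2}{(\gamma-1)(3/2-\gamma)\log a}<1.
\]
\end{enumerate}
\end{cor}

\begin{rem}
The interval of exponents $\gamma$ in Theorem~\ref{thm:main} is non-empty when
$p^3-2p^2-p+1>0$, that is, for $p<0.5549\ldots$ The corresponding range in
\cite[Remark 2.2]{BS2} is $p<0.5035\ldots$ Further parameters are treated in
Remark~\ref{rem:large}.
\end{rem}

\section{Preliminaries}

Let $\PP$ be the $(p_-,p_+)$-Bernoulli measure on the space of sequences
$\ii=(i_1,i_2,\ldots)$ of signs, let $\sigma$ be the shift, and put
$\FF(\ii,x)=(\sigma\ii,f_{i_1}(x))$. Apart from Birkhoff's ergodic theorem, we
use only the following standard fact, which also underlies \cite{BS2}.

\begin{thm}\label{thm:erg}
If $\Lambda(0),\Lambda(1)>0$, then \eqref{eq:stat} has a unique solution $\mu$
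among Borel probability measures, and $\PP\otimes\mu$ is invariant and ergodic
for $\FF$.
\end{thm}

For existence and uniqueness see \cite[Lemmas 3.2--3.4]{GH} and
\cite[Section 3]{BS1}. By uniqueness, $\mu$ is extremal among stationary
probability measures, which implies ergodicity of $\PP\otimes\mu$; see
\cite[Chapter I]{Kifer}.

For a word $w=(i_1,\ldots,i_n)$ we write $f_w=f_{i_n}\circ\cdots\circ f_{i_1}$
and $p_w=p_{i_1}\cdots p_{i_n}$. The word formed by the first $n$ terms of $\ii$
is denoted by $\ii|n$, and the length of an interval $I$ by $|I|$.

\section{Proofs}

The probability that a step of the stationary process uses the large slope $b$
is
\[
q=p_+\,\mu([0,x_+])+p_-\,\mu([x_-,1]).
\]
We first bound the dimension in terms of $q$.

\begin{lem}\label{lem:cover}
If $\theta=1-(1+\gamma)q$ is positive, then
$\dim_H\mu\le\dfrac{H}{\theta\log(1/a)}$.
\end{lem}

\begin{proof}
Consider the Birkhoff sums
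\begin{align*}
N_n^+(\ii,x)&=\#\{0\le k<n:\ i_{k+1}=+,\ f_{\ii|k}(x)\le x_+\},\\
N_n^-(\ii,y)&=\#\{0\le k<n:\ i_{k+1}=-,\ f_{\ii|k}(y)\ge x_-\}.
\end{align*}
By the theorems of Birkhoff and Fubini, there is a set $Y$ with $\mu(Y)=1$ such
that for all $x,y\in Y$, the sum $N_n=N_n^+(\ii,x)+N_n^-(\ii,y)$ satisfies
$N_n/n\to q$ for $\PP$-almost every $\ii$. Fix $x\le y$ in $Y$ and let
$I=[x,y]$. A step counted in $N_n$ multiplies the length of the current image
of $I$ by at most $a^{-\gamma}$, and every other step multiplies it by $a$.
Using also the law of large numbers, we have almost surely
\[
|f_{\ii|n}(I)|\le a^{\,n-(1+\gamma)N_n}=a^{\,n\theta+o(n)},
\qquad p_{\ii|n}=e^{-nH+o(n)}.
\]

Fix $s>H/(\theta\log(1/a))$, and let $W_n$ be the set of words $w$ of length $n$
with $|f_w(I)|^s\le p_w/n^2$. Almost surely $\ii|n\in W_n$ for all large $n$,
so $\sum_{w\in W_n}p_w\to1$. For $E_n=\bigcup_{w\in W_n}f_w(I)$, iterating
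\eqref{eq:stat} gives
\[
\mu(E_n)\ge\sum_{w\in W_n}p_w\,\mu(f_w^{-1}(E_n))\ge\mu(I)\sum_{w\in W_n}p_w .
\]
Hence $E=\bigcap_m\bigcup_{n\ge m}E_n$ has measure at least $\mu(I)$. Also
$\dim_HE\le s$, because
\[
\sum_{n\ge m}\sum_{w\in W_n}|f_w(I)|^s\le\sum_{n\ge m}n^{-2}\to0
\qquad\text{as } m\to\infty.
\]
Since $\mu(I)$ can be made arbitrarily close to $1$, a countable union of such
sets $E$ has full measure. Thus $\dim_H\mu\le s$.
\end{proof}

The bound on $q$ comes from the next lemma, which we prove after deducing the
results of Section~2. Let
\[
\kappa_\pm=\frac{p_\pm(p_\pm+\gamma)}{\gamma-p_-p_+}.
\]

\begin{lem}\label{lem:tail}
If $0<x\le\min(ax_-,bx_+)$, then
\[
\mu([0,x])\le\kappa_-\,\mu([0,x/a]),\qquad
\mu([1-x,1])\le\kappa_+\,\mu([1-x/a,1]).
\]
\end{lem}

\begin{cor}\label{cor:q}
If $a^{\gamma-1}\le\frac12$, then $1-(1+\gamma)q\ge c$.
\end{cor}

\begin{proof}
We have $x_+<1/b$, so $x_+/a<a^{\gamma-1}\le\frac12$. Hence the intervals
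$[0,x_+/a]$ and $[1-x_+/a,1]$ are disjoint. Moreover $x_+<a/2<ax_-$, so
Lemma~\ref{lem:tail} applies to $x=x_+$ and gives
\begin{align*}
q&\le p_+\kappa_-\,\mu([0,x_+/a])+p_-\kappa_+\,\mu([1-x_+/a,1])\\
&\le\max(p_+\kappa_-,\,p_-\kappa_+)=\frac{p(1-p)(p+\gamma)}{\gamma-p(1-p)}.
\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:cover} and Corollary~\ref{cor:q}, it is enough to check that
$a^{\gamma-1}\le\frac12$. As $p\ge\frac12$ and $\gamma>1$, we have
$1-p^2-p\gamma<\frac14<\gamma-p(1-p)$, so \eqref{eq:c} gives
$c\le(1-p)\gamma-p\le(1-p)(\gamma-1)$. Since $H\ge(1-p)\log2$, it follows that
$(\gamma-1)\log(1/a)>(\gamma-1)H/c\ge\log2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BS}]
Since $p\ge1-p$, we have $c\ge c_0$, and \eqref{eq:BS} follows from
Theorem~\ref{thm:main}. For $p=\frac12$ we have $H=\log2$ and
$c_0=(\gamma-1)(3/2-\gamma)/(4\gamma-1)$, which gives (b). For (a), take any
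non-empty open interval $J$ with closure in $(1,\frac32)$. By continuity, there
are $\delta,\eta>0$ such that $\gamma>p/(1-p)$ and $c_0>\eta$ for
$p<\frac12+\delta$ and $\gamma\in J$. As $H\le\log2$, we may take $J_p=J$ and
$a_{max}=2^{-1/\eta}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
The reflection $z\mapsto1-z$ exchanges $f_-$ and $f_+$, so it suffices to prove
the first inequality. The function $G(t)=\mu([0,a^tx])$, $t\ge-1$, is
non-increasing and tends to $0$ at infinity. On $[0,x]$ we have
$f_-^{-1}(z)=z/a$ and $f_+^{-1}(z)=a^\gamma z$, so \eqref{eq:stat} reads
\begin{equation}\label{eq:G}
G(t)=p_-G(t-1)+p_+G(t+\gamma)\qquad\text{for } t\ge0.
\end{equation}
Write this as $p_-\big(G(t-1)-G(t)\big)=p_+\big(G(t)-G(t+\gamma)\big)$,
integrate over $[0,T]$ and let $T\to\infty$. Both sides telescope, leaving
\begin{equation}\label{eq:flux}
p_-S=p_+\int_0^\gamma G(t)\,dt,\qquad\text{where } S=\int_{-1}^0G(t)\,dt.
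\end{equation}
By \eqref{eq:G}, the function $G(t)-p_-G(t-1)$ is non-increasing for $t\ge0$.
Comparing its values at $t$ and $1$, and using $G(1)\ge G(\gamma)$, we get
\begin{equation}\label{eq:mono}
G(t)\ge G(\gamma)+p_-\big(G(t-1)-G(0)\big)\qquad\text{for } 0\le t\le1.
\end{equation}
On $[1,\gamma]$ we use $G(t)\ge G(\gamma)$. Then \eqref{eq:flux} yields
$p_-S\ge\gamma p_+G(\gamma)+p_-p_+(S-G(0))$, that is,
\[
\gamma p_+G(\gamma)\le p_-^2S+p_-p_+G(0).
\]
Finally, $S\le G(-1)$, and $p_+G(\gamma)=G(0)-p_-G(-1)$ by \eqref{eq:G}.
Therefore
\[
(\gamma-p_-p_+)\,G(0)\le p_-(p_-+\gamma)\,G(-1).\qedhere
\]
\end{proof}

We close by describing how far the argument extends.

\begin{rem}\label{rem:large}
Lemma~\ref{lem:tail} can be iterated. Let $k=\lceil\gamma\rceil-1$ and
$\kappa=\max(\kappa_-,\kappa_+)$, and suppose that $a^{\gamma-k}\le\frac12$.
Then $a\le\frac12$ and $x_+/a^k<\frac12$. Since $ax_->a/2$ and
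$bx_+=1-ax_->\frac12$, the lemma applies to $x=x_+/a^j$ for $0\le j<k$, and the
proof of Corollary~\ref{cor:q} gives $q\le p\kappa^k$. By Lemma~\ref{lem:cover},
$\dim_H\mu\to0$ as $a\to0$, provided that
\[
(1+\gamma)\,p\,\kappa^k<1.
\]
For every probability vector this holds for all large $\gamma$, because
$\kappa\to p<1$ as $\gamma\to\infty$. For $p=\frac12$ it holds for all
$\gamma>2$. Indeed, here $\kappa=(2\gamma+1)/(4\gamma-1)$, so the left-hand side
is at most $\frac74(\frac57)^2<1$ for $2<\gamma\le\frac52$, and at most
$\frac{k+2}{2}(\frac23)^k\le\frac89$ for $\gamma>\frac52$. This includes the
range $\gamma\ge3$, to which the return time estimate does not directly apply,
as explained at the end of \cite{BS2}. The estimates above do not cover
$p=\frac12$ with $\gamma\in[\frac32,2]$, and they require $a$ to be small, so
they do not settle the conjecture of \cite{AM}.
\end{rem}

\end{document}
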